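\documentclass{article}
\usepackage{latexsym,amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ek}{E_{\rm kin}}
\newcommand{\prf}{\noindent\textit{Proof: }}
\def\prfe{\hspace*{\fill} $\Box$

\smallskip \noindent}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\title{Uniqueness and orbital stability\\ of all monotone isotropic galaxies\\ in relativistic scalar gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the spherically symmetric steady states of the Nordstr\"om-Vlasov system whose distribution function is a non-increasing function of the particle energy. Every non-zero, non-negative integrable function on phase space is shown to be equimeasurable with exactly one such state. This state is the global minimizer of the energy among its rearrangements, and it is orbitally stable against general perturbations. No condition is imposed on the mass, the central redshift, the support or the regularity of the profile. For polytropes we also solve the variational problem with two constraints, for all exponents $0<k\leq 7/2$ and all masses. Stability was previously known for polytropes with $0<k<2$ and large mass, and the proof of their uniqueness relied on numerical computations.
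\end{abstract}

\section{Introduction}\label{intro}

Kinetic theory describes a galaxy in equilibrium as a steady state of a Vlasov equation coupled to a gravitational field, and a basic question is which of these states survive a perturbation. In Newtonian gravity, that is for the Vlasov-Poisson system, an isotropic state is stable as soon as its distribution function decreases with the particle energy. The linear theory goes back to \cite{A,DFB}. Non-linear stability was first obtained for states which minimize the energy under one or two constraints, see \cite{GR,SS}. Lemou, M\'ehats and Rapha\"el \cite{LMR} then treated general decreasing profiles, by proving that such a state is a \emph{local} minimizer of the energy among its rearrangements. Quantitative estimates and local uniqueness are found in \cite{Le,Ia}, and the case of relativistic particles in a Newtonian field in \cite{HR,Ri}. In General Relativity the criterion fails, since states with large central redshift are linearly unstable \cite{HLR}.

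This paper is about the Nordstr\"om-Vlasov system, a Lorentz invariant model in which gravity is carried by a scalar field $\phi(t,x)$. We use the variables of \cite{CSS}. In terms of the particle energy
\[
E_\phi=\sqrt{e^{2\phi}+|p|^2},
\]
the equations for $\phi$ and for the distribution function $f(t,x,p)\geq0$, $x,p\in\R^3$, are
\begin{equation}\label{vlasov}
\partial_tf+\nabla_pE_\phi\cdot\nabla_xf-\nabla_xE_\phi\cdot\nabla_pf=0,
\end{equation}
\begin{equation}\label{wave}
\partial_t^2\phi-\Delta\phi=-e^{2\phi}\int_{\R^3}\frac{f}{E_\phi}\,dp.
\end{equation}
They conserve the energy $H=\E(f,\phi)+\frac12\|\partial_t\phi\|_2^2$, where
\[
\E(f,\phi)=\Ek(f,\phi)+\frac12\|\nabla\phi\|_2^2,\qquad \Ek(f,\phi)=\iint E_\phi\,f\,dp\,dx.
\]
Since the characteristic flow preserves volume, they also conserve the mass $\|f\|_1$ and the Casimir functionals
\[
\C_\lambda(f)=\iint(f-\lambda)_+\,dp\,dx,\qquad\lambda>0.
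\]
Steady states were constructed in \cite{C1} and global classical solutions in \cite{C2}. The energy of regular steady states was bounded by their mass in \cite{CCSS}.

To our knowledge, the only non-linear stability theorem for non-trivial steady states of this system is that of Calogero, S\'anchez and Soler \cite{CSS}. It concerns the polytropes
\begin{equation}\label{polytropes}
f_0=\left(\frac{E_0-E_{\phi_0}}{c}\right)_+^k,\qquad E_0,c>0,
\end{equation}
which are obtained by minimizing $\E$ under constraints on $\|f\|_1$ and $\|f\|_{1+1/k}$. The theorem requires $0<k<2$ and a mass above a threshold $M_0$, whose vanishing is left open. The uniqueness of the minimizer, on which the theorem depends, is derived there with the help of numerical computations.

We prove that all spherically symmetric states with a non-increasing isotropic profile are stable, however relativistic they are. The reason is that each of them is the \emph{global} minimizer of the energy among its rearrangements. We have not found this global statement in the literature even for Vlasov-Poisson. We also remove the mass threshold and the numerical step from \cite{CSS}, and extend its results to $0<k\leq7/2$.

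The main new step is a direct comparison of two equimeasurable steady states, which replaces linearization and Antonov's inequality. It exploits the variable $w=1/|x|$. A spherically symmetric potential is a convex function of $w$, so $E_\phi$ is convex in $(w,p)$. Moreover, phase space volume becomes $w^{-4}\,dw\,dp$, a borderline case of Borell's convex measures on $\R^4$ \cite{Bo}.

Several other ingredients are borrowed. The reduction to a functional of the potential follows \cite{Aly,LMR}, and the use of \cite{BG} for compactness follows \cite{CSS}. Combining a monotone transport map with the arithmetic-geometric mean inequality goes back to Knothe \cite{Kn}, see also \cite{CNV}. Radial transport was used in \cite{CCH} to show that stationary states of aggregation-diffusion equations are global minimizers.

The results are stated in Section \ref{results}, where stability is deduced from the variational theorems. Section \ref{bounds} introduces the reduced functional, and Section \ref{existence} proves the compactness of its minimizing sequences. The comparison of steady states is carried out in Section \ref{uniqueness}. Polytropes are treated in Section \ref{properties}.

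\section{Orbital stability}\label{results}

Let $D^1$ be the space of $\phi\in L^1_{\rm loc}(\R^3)$ such that $\nabla\phi\in L^2$ and $\{|\phi|>a\}$ has finite measure for every $a>0$. Then $\|\phi\|_6\leq C\|\nabla\phi\|_2$, see \cite[Thm.~8.3]{LL}. A spherically symmetric $\phi\in D^1$ satisfies in addition
\begin{equation}\label{radial}
|\phi(r)|\leq(4\pi r)^{-1/2}\|\nabla\phi\|_2,\qquad r=|x|.
\end{equation}
We write $L^1_+$ for the non-negative functions in $L^1(\R^6)$, $|A|$ for the measure of a set $A$, and $T_y$ for the translation by $y$ in the variable $x$. Note that the level sets of $E_\phi$ are null sets.

A \emph{monotone steady state} is a pair $(f_0,\phi_0)\in L^1_+\times D^1$ such that $f_0\neq0$, $\phi_0$ is spherically symmetric about the origin, $f_0=F(E_{\phi_0})$ a.e.\ for a non-increasing function $F:(0,\infty)\to[0,\infty]$, and
\begin{equation}\label{poisson}
\Delta\phi_0=\mu_0,\qquad\mu_0=e^{2\phi_0}\int_{\R^3}\frac{f_0}{E_{\phi_0}}\,dp,
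\end{equation}
in the sense of distributions. A \emph{polytrope} is a monotone steady state of the form (\ref{polytropes}). For $f,g\in L^1_+$ we set
\[
d_+(f,g)=\sup_{\lambda>0}\big(\C_\lambda(f)-\C_\lambda(g)\big)\geq0,\qquad
d(f,g)=d_+(f,g)+\big|\|f\|_1-\|g\|_1\big|.
\]
Thus $d(f,g)\leq2\|f-g\|_1$, and $d(f,g)=0$ if $f$ and $g$ are equimeasurable.

\begin{theorem}\label{main}
Let $g\in L^1_+$, $g\neq0$.
\begin{itemize}
\item[(i)] There is exactly one monotone steady state $(f_0,\phi_0)$ such that $f_0$ is equimeasurable with $g$. It satisfies $\E(f_0,\phi_0)<\|f_0\|_1$.
\item[(ii)] For all $(f,\phi)\in L^1_+\times D^1$,
\[
\E(f,\phi)+d(f,g)\geq\E(f_0,\phi_0).
\]
\item[(iii)] If $d(f_n,g)\to0$ and $\limsup\E(f_n,\phi_n)\leq\E(f_0,\phi_0)$, then there are $y_n\in\R^3$ such that
\begin{equation}\label{convergence}
\|(1+|p|)(T_{y_n}f_n-f_0)\|_1+\|\nabla T_{y_n}\phi_n-\nabla\phi_0\|_2\to0.
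\end{equation}
\end{itemize}
\end{theorem}

The variational problem of \cite{CSS} is
\[
I^k_{M,J}=\inf\{\E(f,\phi):\ f\in\Gamma^k_{M,J},\ \phi\in D^1\},
\]
where $\Gamma^k_{M,J}=\{f\in L^1_+:\|f\|_1=M,\ \|f\|_q\leq J\}$ and $q=1+1/k$.

\begin{theorem}\label{poly}
Let $0<k\leq7/2$, $M>0$ and $J>0$. There is exactly one polytrope $(f_0,\phi_0)$ of exponent $k$ with $\|f_0\|_1=M$ and $\|f_0\|_q=J$. The support of $f_0$ is compact and $\E(f_0,\phi_0)=I^k_{M,J}<M$. Every minimizing sequence for $I^k_{M,J}$ satisfies (\ref{convergence}) and $\|T_{y_n}f_n-f_0\|_q\to0$, for suitable $y_n\in\R^3$.
\end{theorem}

A few comments are in order.
\begin{itemize}
\item[i)] Taking $g=f_0$, Theorem \ref{main} applies to every monotone steady state. The profile may be discontinuous, unbounded or constant on intervals, and the support may be unbounded. Truncated Maxwellians and finite mass polytropes of any exponent $k\geq0$ are included.
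\item[ii)] By (iii), applied to a constant sequence, the only minimizers of $\E$ among the rearrangements of $f_0$ are the translates of $(f_0,\phi_0)$.
\item[iii)] The inequality $I^k_{M,J}<M$ shows that $M_0=0$, which answers the question in \cite[Remark 2]{CSS}. The uniqueness in Theorem \ref{poly} holds among all polytropes, not only among minimizers.
\end{itemize}

We call a solution of (\ref{vlasov})-(\ref{wave}) \emph{admissible} if $(f,\phi,\partial_t\phi)(t)\in L^1_+\times D^1\times L^2$ for all $t\geq0$, its mass is constant, and $H$ and the $\C_\lambda$ never exceed their initial values. By \cite[Thm.~1]{C2}, all data $0\leq f^{\rm in}\in C^1_c$, $\phi^{\rm in}_0\in C^3_b\cap H^1$, $\phi^{\rm in}_1\in C^2_b\cap L^2$ launch a unique global classical solution. These solutions are admissible by the conservation laws.

\begin{theorem}\label{stability}
Let $(f_0,\phi_0)$ be any monotone steady state. For every $\varepsilon>0$ there is $\delta>0$ such that each admissible solution with
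\[
d(f^{\rm in},f_0)\leq\delta,\qquad H(f^{\rm in},\phi_0^{\rm in},\phi_1^{\rm in})\leq\E(f_0,\phi_0)+\delta
\]
satisfies, for all $t\geq0$,
\[
\inf_{y\in\R^3}\Big(\|(1+|p|)(f(t)-T_yf_0)\|_1+\|\nabla\phi(t)-\nabla T_y\phi_0\|_2\Big)+\|\partial_t\phi(t)\|_2\leq\varepsilon.
\]
For the polytropes of Theorem \ref{poly}, the condition on $d$ may be replaced by $f^{\rm in}\in\Gamma^k_{M,J}$. In that case $\|f(t)-T_yf_0\|_q$ may be added inside the infimum.
\end{theorem}

In particular, it is enough that $f^{\rm in}$ be close to $f_0$ in $L^1$ and that the energy be close to that of the steady state. No symmetry and no $L^q$ bound is asked of the perturbation.

\smallskip
\prf Suppose that the estimate fails for some $\varepsilon$, at times $t_n$, for solutions corresponding to $\delta=1/n$. Let $(f_n,\phi_n,\psi_n)$ be the values of $(f,\phi,\partial_t\phi)$ at these times. By admissibility,
\[
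d(f_n,f_0)\leq\frac1n,\qquad\E(f_n,\phi_n)+\frac12\|\psi_n\|_2^2\leq\E(f_0,\phi_0)+\frac1n.
\]
Theorem \ref{main} (ii) gives $\|\psi_n\|_2\to0$ and (iii) gives (\ref{convergence}), a contradiction. For the last assertion, note that $\|f\|_q^q=q(q-1)\int_0^\infty\lambda^{q-2}\C_\lambda(f)\,d\lambda$. Hence admissible solutions remain in $\Gamma^k_{M,J}$, and the same argument applies with Theorem \ref{poly}.
\prfe

\section{Bounds on the energy infimum}\label{bounds}

In this section and the next we fix $g\in L^1_+$ with $M=\|g\|_1>0$. Let $g^\star$ be its non-increasing rearrangement on $(0,\infty)$ and
\[
\M(s)=\int_0^sg^\star(s')\,ds'=\inf_{\lambda>0}\big(\lambda s+\C_\lambda(g)\big).
\]
Since $f\leq\lambda+(f-\lambda)_+$, every $f\in L^1_+$ and every set $A$ of finite measure satisfy
\begin{equation}\label{bathtub}
\iint_Af\,dp\,dx\leq\M(|A|)+d_+(f,g).
\end{equation}
For $\phi\in D^1$ and $0<\eta\leq1$ let
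\[
V_\phi(\eta)=|\{E_\phi<\eta\}|=\frac{4\pi}{3}\int_{\R^3}(\eta^2-e^{2\phi})_+^{3/2}\,dx.
\]
By the Sobolev inequality,
\begin{equation}\label{volume}
V_\phi(\eta)\leq\frac{4\pi}3|\{\phi<\log\eta\}|\leq C|\log\eta|^{-6}\|\nabla\phi\|_2^6,\qquad\eta<1.
\end{equation}
The reduced functional and its infimum are
\[
\J(\phi)=M-\int_0^1\M(V_\phi(\eta))\,d\eta+\frac12\|\nabla\phi\|_2^2,\qquad I=\inf_{D^1}\J.
\]
The layer cake formula for $\min(E_\phi,1)$ gives
\begin{equation}\label{layer}
\Ek(f,\phi)\geq\|f\|_1-\int_0^1\iint_{\{E_\phi<\eta\}}f\,dp\,dx\,d\eta,
\end{equation}
with equality if $f$ vanishes on $\{E_\phi>1\}$. Combining (\ref{bathtub}) and (\ref{layer}) we obtain the following.

\begin{lemma}\label{reduction}
For all $(f,\phi)\in L^1_+\times D^1$,
\[
\E(f,\phi)+d(f,g)\geq\J(\phi)+\int_0^1\Big[\M(V_\phi(\eta))+d_+(f,g)-\iint_{\{E_\phi<\eta\}}f\,dp\,dx\Big]d\eta,
\]
and the expression in square brackets is non-negative.
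\end{lemma}

\begin{lemma}\label{binding}
$0\leq I<M$.
\end{lemma}
\prf Clearly $\J\geq0$. Let $\chi\in C_c^\infty(\R^3)$ equal one on the unit ball, and put $\phi(x)=-\alpha\chi(x/L)$ with $\alpha=L^{-3/2}$. For $e^{-\alpha/2}<\eta<1$ and large $L$,
\[
V_\phi(\eta)\geq L^3(e^{-\alpha}-e^{-2\alpha})^{3/2}\geq1,
\]
because the middle term is asymptotic to $L^{3/4}$. Therefore
\[
\J(\phi)\leq M-(1-e^{-\alpha/2})\M(1)+\frac{\alpha^2L}{2}\|\nabla\chi\|_2^2=M-\frac{\M(1)}{2}L^{-3/2}+O(L^{-2}),
\]
which is less than $M$ for large $L$.
\prfe

We shall also need some elementary properties of steady states.

\begin{lemma}\label{basic}
Let $(f_0,\phi_0)$ be a monotone steady state. Then $\E(f_0,\phi_0)<\infty$, $\mu_0\in L^1(\R^3)$, and for $r>0$
\[
r^2\phi_0'(r)=m_0(r):=\int_0^r\mu_0(s)s^2\,ds>0.
\]
Moreover $V_{\phi_0}(1)=\infty$. For each $\lambda>0$ there is $\eta<1$ such that $\{f_0>\lambda\}=\{E_{\phi_0}<\eta\}$ up to a null set.
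\end{lemma}
\prf For $\eta>1$ the set $\{E_{\phi_0}<\eta\}$ has infinite measure, so $F(\eta)=0$. Thus $E_{\phi_0}\leq1$ a.e.\ on $\{f_0>0\}$. It follows that the energy is finite and that $\mu_0\leq\int f_0\,dp$. By (\ref{poisson}), $r^2\phi_0'-m_0$ is constant, and the constant is zero because $\nabla\phi_0\in L^2$.

Hence $\phi_0$ is non-decreasing and $\int f_0\,dp$ is non-increasing in $r$. As $f_0\neq0$, we get $\mu_0>0$ near the origin, so $m_0>0$. Consequently $\phi_0(r)\leq-m_0(1)/r$ for $r\geq1$, which gives $V_{\phi_0}(1)=\infty$. The last claim follows because $F$ is monotone and $\{f_0>\lambda\}$ has finite measure.
\prfe

\section{Existence of a minimizer}\label{existence}

For $\phi\in D^1$ let $\phi_-=\max(-\phi,0)$ and $\phi^\sharp=-(\phi_-)^*$, where $*$ is the symmetric decreasing rearrangement in $\R^3$. Then $V_{\phi^\sharp}=V_\phi$, so
\begin{equation}\label{polya}
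\J(\phi)-\J(\phi^\sharp)=\frac12\|\nabla\phi_+\|_2^2+\frac12\left(\|\nabla\phi_-\|_2^2-\|\nabla\phi^\sharp\|_2^2\right).
\end{equation}
The last term is non-negative by the P\'olya-Szeg\H{o} inequality \cite[Lemma 7.17]{LL}.

\begin{lemma}\label{radialmin}
Let $\J(\phi_n)\to I$. Along a subsequence, $\|\nabla\phi_n^\sharp-\nabla\phi_0\|_2\to0$, where $(f_0,\phi_0)$ is a monotone steady state, $f_0$ is equimeasurable with $g$, and $\E(f_0,\phi_0)=I$. Moreover,
\begin{equation}\label{saturate}
\iint_{\{E_{\phi_0}<\eta\}}f_0\,dp\,dx=\M(V_{\phi_0}(\eta)),\qquad0<\eta<1.
\end{equation}
\end{lemma}
\prf By (\ref{polya}), the sequence $\phi_n^\sharp$ is minimizing, hence bounded in $D^1$. A subsequence converges weakly in $D^1$, and a.e., to a spherically symmetric $\phi_0\leq0$. Fix $\eta<1$. By (\ref{radial}), the integrands defining $V_{\phi_n^\sharp}(\eta)$ are supported in a fixed ball, so $V_{\phi_n^\sharp}(\eta)\to V_{\phi_0}(\eta)$. By dominated convergence, the integral over $\eta$ in $\J$ passes to the limit. Therefore $\J(\phi_0)=I$ and $\|\nabla\phi_n^\sharp\|_2\to\|\nabla\phi_0\|_2$, so the convergence is strong. Lemma \ref{binding} shows that $\phi_0\neq0$.

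The function $V=V_{\phi_0}$ is continuous and non-decreasing, with $V(0+)=0$ and $s_1:=V(1)\in(0,\infty]$. Hence $V(E_{\phi_0})$ carries Lebesgue measure on $\{E_{\phi_0}<1\}$ to Lebesgue measure on $(0,s_1)$. Define $f_0=g^\star(V(E_{\phi_0}))$ on $\{E_{\phi_0}<1\}$, and $f_0=0$ elsewhere. Then $f_0\neq0$ is a non-increasing function of $E_{\phi_0}$, it is equimeasurable with the restriction of $g^\star$ to $(0,s_1)$, and (\ref{saturate}) holds.

Since $d_+(f_0,g)=0$, (\ref{bathtub}) and (\ref{layer}) give
\[
\E(f_0,\phi)\geq\J(\phi)-M+\|f_0\|_1,\qquad\phi\in D^1,
\]
with equality at $\phi=\phi_0$. Thus $\phi_0$ minimizes $\E(f_0,\cdot)$. For $\zeta\in C_c^\infty(\R^3)$ we may differentiate $\E(f_0,\phi_0+t\zeta)$ at $t=0$ under the integral, because $|\partial_tE_{\phi_0+t\zeta}|\leq e^{t\zeta}|\zeta|$. This yields (\ref{poisson}), so $(f_0,\phi_0)$ is a monotone steady state. Lemma \ref{basic} now gives $s_1=\infty$. Hence $f_0$ is equimeasurable with $g$ and $\E(f_0,\phi_0)=I$.
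\prfe

To undo the symmetrization we use the following case of a theorem of Burchard and Guo \cite[Thm.~2]{BG}. \emph{Let $0\leq v_n\in D^1$, and let $v\in D^1$ be symmetric decreasing with $\nabla v\neq0$ a.e. If $\|\nabla v_n^*-\nabla v\|_2\to0$ and $\|\nabla v_n\|_2\to\|\nabla v\|_2$, then $\|\nabla T_{y_n}v_n-\nabla v\|_2\to0$ for suitable $y_n\in\R^3$.}

\begin{proposition}\label{compactness}
Let $d(f_n,g)\to0$ and $\limsup\E(f_n,\phi_n)\leq I$. Then (\ref{convergence}) holds along a subsequence, for a monotone steady state $(f_0,\phi_0)$ with $f_0$ equimeasurable with $g$.
\end{proposition}
\prf We pass to subsequences without notice. By Lemma \ref{reduction}, $\J(\phi_n)\to I$ and $\E(f_n,\phi_n)\to I$. Let $(f_0,\phi_0)$ be given by Lemma \ref{radialmin}. By (\ref{polya}), $\|\nabla(\phi_n)_+\|_2\to0$ and $\|\nabla(\phi_n)_-\|_2\to\|\nabla\phi_0\|_2$. Since $\phi_0'>0$, the theorem just quoted applies to $v_n=(\phi_n)_-$. After translating $(f_n,\phi_n)$ we may therefore assume that $\phi_n\to\phi_0$ in $D^1$, in $L^6$ and a.e.

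Let $A^n_\eta=\{E_{\phi_n}<\eta\}$ and $A_\eta=\{E_{\phi_0}<\eta\}$, with $\eta<1$. The function $\xi\mapsto(\eta^2-e^{2\xi})_+^{3/2}$ is Lipschitz and vanishes for $\xi\geq\log\eta$. So (\ref{volume}) and H\"older's inequality show that the measure of the symmetric difference of $A^n_\eta$ and $A_\eta$ tends to zero. By (\ref{bathtub}), so does the integral of $f_n$ over this difference. The bracket in Lemma \ref{reduction} tends to zero in $L^1(0,1)$, hence a.e. In view of (\ref{saturate}),
\[
\iint_{A_\eta}f_n\,dp\,dx\to\iint_{A_\eta}f_0\,dp\,dx
\]
for a.e.\ $\eta\in(0,1)$. Both sides are monotone in $\eta$ and the right one is continuous, so this holds for all $\eta\in(0,1)$.

By Lemma \ref{basic} we may apply it to $A=\{f_0>\lambda\}$, for any $\lambda>0$. We find
\begin{align*}
\iint_A(\lambda-f_n)_+&=\iint_A(f_n-\lambda)_+-\iint_A(f_n-\lambda)\\
&\leq\C_\lambda(f_0)+d_+(f_n,g)-\iint_A(f_n-\lambda)\to0.
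\end{align*}
For $0<\lambda'<\lambda$,
\[
|\{f_n\leq\lambda'<f_0\}|\leq|\{\lambda'<f_0\leq\lambda\}|+\frac{1}{\lambda-\lambda'}\iint_A(\lambda-f_n)_+.
\]
Letting first $n\to\infty$ and then $\lambda\downarrow\lambda'$, we see that the left side tends to zero. Integration in $\lambda'$ gives $\|(f_0-f_n)_+\|_1\to0$, by dominated convergence. As the masses converge, $f_n\to f_0$ in $L^1$ and a.e.

Finally, $E_{\phi_n}f_n\to E_{\phi_0}f_0$ a.e.\ and the integrals converge, so this convergence also holds in $L^1$. Since $|p|f_n\leq E_{\phi_n}f_n$, we conclude that $|p|f_n\to|p|f_0$ in $L^1$.
\prfe

\section{Uniqueness of steady states}\label{uniqueness}

\begin{proposition}\label{unique}
Two monotone steady states $(f_0,\phi_0)$ and $(f_1,\phi_1)$ with equimeasurable distribution functions coincide.
\end{proposition}

We compare the fields and the particles separately. Let $\mu_i$ and $m_i$ be as in Lemma \ref{basic}. For $m>0$ and $r>0$ set
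\[
U_i(m)=\int_0^\infty(m_i(s)-m)_+\frac{ds}{s^2},\qquad\xi(r)=U_1(m_0(r))-U_0(m_0(r)).
\]
Up to signs, $U_i$ is the Legendre transform of $\phi_i$ as a function of $1/r$.

\begin{lemma}\label{field}
For all $r,R>0$,
\begin{equation}\label{tangent}
\phi_1(R)-\phi_0(r)\geq m_0(r)\left(\frac1r-\frac1R\right)-\xi(r).
\end{equation}
Moreover $\mu_0\xi\in L^1(\R^3)$ and
\begin{equation}\label{dirichlet}
\int_{\R^3}\mu_0\,\xi\,dx\leq\frac12\|\nabla\phi_1\|_2^2-\frac12\|\nabla\phi_0\|_2^2.
\end{equation}
\end{lemma}
\prf We have
\[
-\phi_i(r)-\frac mr=\int_r^\infty(m_i(s)-m)\frac{ds}{s^2}\leq U_i(m).
\]
Equality holds for $m=m_i(r)$, because $m_i$ is non-decreasing. Take $m=m_0(r)$. The inequality for $\phi_1$ at $R$ and the equality for $\phi_0$ at $r$ give (\ref{tangent}). Next,
\[
\int_{\R^3}\mu_0\,U_i(m_0)\,dx=4\pi\int_0^{m_0(\infty)}U_i\,dm\leq2\pi\int_0^\infty\frac{m_i(s)^2}{s^2}\,ds=\frac12\|\nabla\phi_i\|_2^2.
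\]
For $i=0$ this is an equality, since $U_0(m)=0$ for $m\geq m_0(\infty)$. Subtracting yields (\ref{dirichlet}).
\prfe

\begin{lemma}\label{particles}
Let $0<\lambda<\|f_0\|_\infty$ and $A_i=\{f_i>\lambda\}$. Then
\[
\Delta(\lambda):=\iint_{A_1}E_{\phi_1}\,dp\,dx-\iint_{A_0}\left(E_{\phi_0}-\frac{e^{2\phi_0}}{E_{\phi_0}}\,\xi\right)dp\,dx\geq0.
\]
If $\Delta(\lambda)=0$, then $A_1=A_0$ up to a null set and $\phi_1=\phi_0$ a.e.\ on $A_0$.
\end{lemma}
\prf By Lemma \ref{basic} we may take
\[
A_i=\{|p|<P_i(|x|)\},\qquad P_i=(\eta_i^2-e^{2\phi_i})_+^{1/2},\qquad\eta_i<1.
\]
The function $P_i\leq1$ is continuous, non-increasing, and positive exactly on a bounded interval $(0,r_i)$. Since $|A_0|=|A_1|$, the relation
\[
\int_0^{R(r)}P_1(s)^3s^2\,ds=\int_0^rP_0(s)^3s^2\,ds
\]
defines an increasing $C^1$ bijection $R:(0,r_0)\to(0,r_1)$. It satisfies $R(r)\geq rP_0(r)$, so $r/R$ is bounded on $(0,r_0)$. With $\theta(r)=P_1(R(r))/P_0(r)$ we have
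\begin{equation}\label{jacobian}
\theta^3R^2R'=r^2.
\end{equation}
Hence $(x,p)\mapsto(R\,x/r,\theta p)$ is a measure preserving map of $A_0$ onto $A_1$.

Write $E=E_{\phi_0}(x,p)$. The Cauchy-Schwarz inequality and $e^z\geq1+z$ give
\begin{align}
\sqrt{e^{2\phi_1(R)}+\theta^2|p|^2}&\geq\frac{e^{\phi_1(R)+\phi_0(r)}+\theta|p|^2}{E}\nonumber\\
&\geq E+\frac{e^{2\phi_0(r)}}{E}\big(\phi_1(R)-\phi_0(r)\big)+\frac{|p|^2}{E}(\theta-1).\label{convex}
\end{align}
For $p\neq0$, equality throughout requires $\phi_1(R)=\phi_0(r)$ and $\theta=1$. We insert (\ref{tangent}) into (\ref{convex}) and integrate over $A_0$. All the resulting terms are integrable, because $\theta|p|\leq1$, $r/R$ is bounded and $\mu_0\xi\in L^1$.

To perform the integration in $p$, introduce the pressure
\[
\Pi(r)=\int_{\R^3}(\eta_0-E)_+\,dp.
\]
It is bounded, of class $C^1$ for $r>0$, and vanishes at $r_0$. Integration by parts in $p$ and differentiation in $r$ give, respectively,
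\[
\int_{|p|<P_0}\frac{|p|^2}{E}\,dp=3\Pi,\qquad m_0\int_{|p|<P_0}\frac{e^{2\phi_0}}{E}\,dp=-r^2\Pi'.
\]
We thus obtain
\[
\Delta(\lambda)\geq4\pi\int_0^{r_0}\left[-\Pi'\Big(r^3-\frac{r^4}{R}\Big)+3\Pi r^2(\theta-1)\right]dr.
\]
The function $\Pi\,(r^3-r^4/R)$ tends to zero at both endpoints. Integrating by parts and using (\ref{jacobian}),
\[
\Delta(\lambda)\geq4\pi\int_0^{r_0}\Pi\,r^2\left[3\theta+\frac{1}{\theta^3}\Big(\frac rR\Big)^4-4\,\frac rR\right]dr.
\]
The bracket is non-negative, by the arithmetic-geometric mean inequality for the four numbers $\theta,\theta,\theta$ and $\theta^{-3}(r/R)^4$.

If $\Delta(\lambda)=0$, then equality holds in (\ref{convex}) a.e.\ on $A_0$. Thus $\theta=1$ and $\phi_1(R)=\phi_0(r)$ on $(0,r_0)$. By (\ref{jacobian}), $R(r)=r$, and the claim follows.
\prfe

\noindent\textit{Proof of Proposition \ref{unique}: }Label the states so that $\E(f_1,\phi_1)\leq\E(f_0,\phi_0)$. By Fubini's theorem and (\ref{dirichlet}),
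\begin{align*}
\int_0^{\|f_0\|_\infty}\Delta(\lambda)\,d\lambda&=\Ek(f_1,\phi_1)-\Ek(f_0,\phi_0)+\int_{\R^3}\mu_0\,\xi\,dx\\
&\leq\E(f_1,\phi_1)-\E(f_0,\phi_0)\leq0.
\end{align*}
So $\Delta(\lambda)=0$ for a.e.\ $\lambda$. By Lemma \ref{particles}, $f_1=f_0$, and $\phi_1=\phi_0$ a.e.\ on $\{f_0>0\}$. Hence $\mu_1=\mu_0$, and $\phi_1=\phi_0$ everywhere by Lemma \ref{basic}.
\prfe

\noindent\textit{Proof of Theorem \ref{main}: }Part (i) follows from Lemmas \ref{binding} and \ref{radialmin} and Proposition \ref{unique}. These also show that $\E(f_0,\phi_0)=I$, so (ii) follows from Lemma \ref{reduction}. For (iii), apply Proposition \ref{compactness} to an arbitrary subsequence and identify the limit by (i).
\prfe

\begin{remark}
\textnormal{Proposition \ref{unique} also holds for bounded, compactly supported monotone steady states of the Vlasov-Poisson system $\Delta\phi=\int f\,dp$. In the proof, replace $E_\phi$ by $|p|^2/2+\phi$, $e^{2\phi}/E$ by $1$, $|p|^2/E$ by $|p|^2$, and $P_i$ by the bounded function $(2\eta_i-2\phi_i)_+^{1/2}$. Inequality (\ref{convex}) becomes $\theta^2\geq2\theta-1$. Equality again forces $\theta=1$, hence $A_1=A_0$ and $f_1=f_0$. Thus the local uniqueness among equimeasurable states which follows from \cite{LMR} is global within this class.}
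\end{remark}

\section{Properties of polytropes}\label{properties}

It remains to prove Theorem \ref{poly}. Fix $0<k\leq7/2$ and put $n=k+3/2\in(3/2,5]$. Minimizing sequences will be indexed by $j$ in this section. Define
\[
G(u)=\frac{1}{k+1}\int_{\R^3}\left(1-\sqrt{e^{-2u}+|p|^2}\right)_+^{k+1}dp,\qquad\gamma=G'.
\]
Both functions are bounded and vanish for $u\leq0$. For $u>0$ and $t=1-e^{-u}$,
\begin{equation}\label{gamma}
\gamma(u)=4\pi e^{-2u}\int_{e^{-u}}^1(1-E)^k\sqrt{E^2-e^{-2u}}\,dE=4\pi e^{-2u}\,t^n\,\Phi(t),
\end{equation}
where
\[
\Phi(t)=\int_0^1z^k(1-z)^{1/2}\big(2-t(1+z)\big)^{1/2}dz.
\]
In particular $\gamma\in C^1(\R)$.

We rescale as in \cite{CSS}. If $(f_0,\phi_0)$ is a polytrope and $b^2=c^kE_0^{-k-4}$, then $u(r)=\log E_0-\phi_0(br)$ solves
\begin{equation}\label{ode}
u''+\frac2ru'=-\gamma(u),\qquad u(0)=a>0,\quad u'(0)=0.
\end{equation}
Regularity at the origin follows from Lemma \ref{basic}, since $\mu_0$ is bounded. Problem (\ref{ode}) has a unique global solution $u_a$, which is decreasing in $r$ and of class $C^1$ in $a$.

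We study $u_a$ in the classical homology variables of stellar structure \cite{Ch}. The hypothesis that makes this work is the monotonicity of $u\gamma'/\gamma$, a condition familiar from the uniqueness theory of semilinear equations \cite{KZ}.

\begin{lemma}\label{index}
The function $K(u)=u\gamma'(u)/\gamma(u)$ is strictly decreasing on $(0,\infty)$, and $K(0+)=n$.
\end{lemma}
\prf Since $\Phi$ is positive, decreasing and concave, $\omega=-\Phi'/\Phi$ is positive and increasing. From $2-t(1+z)\geq1-z$ we get $-\Phi'\leq1/(k+1)$ and $\Phi\geq1/((k+1)(k+2))$. Hence $\omega\leq k+2$. By (\ref{gamma}),
\[
K(u)=-2u+\frac{nu}{e^u-1}-ue^{-u}\omega(t).
\]
So $K(0+)=n$. The middle term is decreasing, and therefore
\[
K'\leq-2+(u-1)e^{-u}\omega\leq-2+(k+2)e^{-2}<0.
\]
\prfe

\begin{lemma}\label{odelemma}
Each $u_a$ has a zero $R=R(a)$, and $u_a=\sigma(R/r-1)$ for $r\geq R$, where $\sigma=\sigma(a)=-Ru_a'(R)>0$. The function $\sigma$ is strictly increasing in $a$, and $R^2\sigma^{n-1}$ is non-decreasing in $a$.
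\end{lemma}
\prf As long as $u=u_a$ is positive, let $X=-ru'/u$ and $Y=-r\gamma(u)/u'$. These positive functions satisfy
\[
rX'=X(X+Y-1),\qquad rY'=Y(3-Y-K(u)X).
\]
A Taylor expansion at $r=0$ gives $X\to0$ and
\begin{equation}\label{taylor}
Y=3-\frac35K(a)X+o(X).
\end{equation}
Set $W=-r^2uu'>0$ and $Z=Y+3X-3$. Then
\[
rW'=(Y-X)W,\qquad r(WZ)'=(5-K(u))WXY>0.
\]
Since $WZ\to0$ as $r\to0$, we get $Z>0$. Hence $X+Y-1=(Z+2Y)/3>0$, and $X$ is strictly increasing.

Suppose that $u>0$ on $(0,\infty)$. Then $ru$ is positive and concave, hence non-decreasing, which means $X\leq1$. The equation for $X$ gives $\int_1^\infty(Z+2Y)\,dr/r<\infty$, and then the equation for $W$ shows that $W$ is bounded. As $WZ$ increases, $Z$ is bounded away from zero on $[1,\infty)$, a contradiction. So $u$ has a zero $R$, beyond which it is harmonic.

On $(0,R)$ the function $X$ increases from $0$ to $\infty$. Taking it as independent variable,
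\[
\frac{d\log u}{dX}=-\frac{1}{X+Y-1},\qquad\frac{d\log Y}{dX}=\frac{3-Y-K(u)X}{X(X+Y-1)}.
\]
Let $(u_1,Y_1)$ and $(u_2,Y_2)$, as functions of $X$, correspond to $a_1<a_2$. By (\ref{taylor}) and Lemma \ref{index}, $Y_1<Y_2$ for small $X$. While this inequality holds, $u_2/u_1$ increases from $a_2/a_1>1$, so $K(u_2)<K(u_1)$. At a first point where $Y_1=Y_2$ we would then have $dY_2/dX>dY_1/dX$, which is impossible. Thus $Y_1<Y_2$ and $u_2/u_1>a_2/a_1$ for all $X$. As $X\to\infty$,
\[
uX\to\sigma,\qquad YX^n=r^2\,\frac{\gamma(u)}{u^n}\,(uX)^{n-1}\to4\pi\Phi(0)R^2\sigma^{n-1}.
\]
Both monotonicity claims follow.
\prfe

Since $\phi_0$ vanishes at infinity, every polytrope has
\begin{equation}\label{cutoff}
E_0=e^{-\sigma(a)}<1.
\end{equation}
In particular it has compact support, and it is determined by $a$ and $b$. Regard $u=u_a$ as a function on $\R^3$ and set
\[
S=\int_{\R^3}G(u)\,dx,\qquad N=\int_{\R^3}\gamma(u)\,dx=4\pi R\sigma.
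\]
Integrating the identity $\big(r^3(\frac12u'^2+G(u))\big)'=r^2\big(3G(u)-\frac12u'^2\big)$ gives
\begin{equation}\label{pohozaev}
\|\nabla u\|_2^2=6S.
\end{equation}
With $E=\sqrt{e^{-2u}+|p|^2}$ we have $1=(1-E)+e^{-2u}/E+|p|^2/E$. After an integration by parts in the last term, this yields $\int(1-E)_+^k\,dp=(k+4)G+\gamma$. Undoing the scaling, we find for $M=\|f_0\|_1$ and $J=\|f_0\|_q$
\begin{equation}\label{norms}
M=\frac{b}{E_0}\big((k+4)S+N\big),\qquad cJ^q=(k+1)\,bS=\frac{k+1}{6}\|\nabla\phi_0\|_2^2.
\end{equation}

\begin{proposition}\label{polyunique}
A polytrope of exponent $0<k\leq7/2$ is determined by $M$ and $J$.
\end{proposition}
\prf By (\ref{cutoff}) and (\ref{norms}), $a$ and $M$ determine $b$. It therefore suffices to show that $M$ and $J$ determine $a$.

\emph{The case $k\leq2$.} From (\ref{cutoff}), (\ref{norms}) and $c^k=b^2E_0^{k+4}$,
\[
M^{2-k}J^{k+1}=\Lambda(a):=e^{6\sigma}\big((k+4)S+N\big)^{2-k}\big((k+1)S\big)^k.
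\]
Let $\nu=(5-n)/2$. By Lemma \ref{odelemma}, $N\sigma^{1-\nu}=4\pi R\sigma^{(n-1)/2}$ is non-decreasing in $a$. We claim that the same is true of $S\sigma^{-\nu}$.

The functions $R$, $\sigma$ and $S$ are of class $C^1$ in $a$. Using (\ref{pohozaev}), (\ref{ode}) and the form of $u$ for $r\geq R$,
\[
2\frac{dS}{da}=\frac{d}{da}\left(\frac12\|\nabla u\|_2^2-S\right)=\lim_{r\to\infty}4\pi r^2u'\,\partial_au=N\frac{d\sigma}{da}.
\]
Lemma \ref{index} implies $u\gamma\leq(n+1)G$. Multiplying (\ref{ode}) by $u+\sigma$ we obtain
\[
6S=\int_{\R^3}(u+\sigma)\gamma(u)\,dx\leq(n+1)S+\sigma N.
\]
Thus $\sigma N\geq2\nu S$, and
\[
\frac{d}{da}(S\sigma^{-\nu})=\sigma^{-\nu-1}\left(\frac{\sigma N}{2}-\nu S\right)\frac{d\sigma}{da}\geq0,
\]
as claimed. Since $(\nu-1)(2-k)+\nu k=3/2$, we can write
\[
\Lambda=e^{6\sigma}\sigma^{3/2}\Big[\big((k+4)S+N\big)\sigma^{1-\nu}\Big]^{2-k}\Big[(k+1)S\sigma^{-\nu}\Big]^k.
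\]
Both brackets are non-decreasing, so $\Lambda$ is strictly increasing.

\emph{The case $k>2$.} Let $(f_0,\phi_0)$ be a polytrope with parameters $E_0$ and $a$. Put $\mathcal{G}(\phi)=\int G(\log E_0-\phi)\,dx$. We first show that $\phi_0$ maximizes the quotient $\mathcal{G}(\phi)/\|\nabla\phi\|_2^6$ on $D^1\setminus\{0\}$. This is the variational problem of \cite{BL}.

The quotient is bounded, by (\ref{volume}) and (\ref{cutoff}). It is invariant under dilations and does not decrease under $\phi\mapsto\phi^\sharp$. Take a spherically symmetric maximizing sequence with $\|\nabla\phi\|_2=1$. By (\ref{radial}) and dominated convergence, $\mathcal{G}$ passes to the limit along a weakly convergent subsequence, so the limit $\psi$ is a maximizer. It solves $\Delta\psi=\beta\gamma(\log E_0-\psi)$ for some $\beta>0$. Hence a dilate of $\log E_0-\psi$ equals $u_{a'}$, for some $a'>0$ with $\sigma(a')=-\log E_0=\sigma(a)$. Lemma \ref{odelemma} gives $a'=a$, so $\psi$ is a dilate of $\phi_0$.

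Now let $f\in\Gamma^k_{M,J}$, $\phi\in D^1$ and $\tau=\|\nabla\phi\|_2^2/\|\nabla\phi_0\|_2^2$. The quantity $\|(E_0-E_\phi)_+\|_{k+1}^{k+1}$ is a constant multiple of $\mathcal{G}(\phi)$. By H\"older's inequality,
\begin{align*}
\Ek(f,\phi)&\geq E_0M-J\|(E_0-E_\phi)_+\|_{k+1}\\
&\geq E_0M-J\|(E_0-E_{\phi_0})_+\|_{k+1}\,\tau^{3/(k+1)},
\end{align*}
with equalities at $(f_0,\phi_0)$. Since $J\|(E_0-E_{\phi_0})_+\|_{k+1}=cJ^q$, (\ref{norms}) gives
\[
\E(f,\phi)-\E(f_0,\phi_0)\geq\frac12\|\nabla\phi_0\|_2^2\left[\tau-1-\frac{k+1}{3}\big(\tau^{3/(k+1)}-1\big)\right]\geq0,
\]
by concavity of $\tau^{3/(k+1)}$.

If $(f,\phi)$ is another polytrope with the same $M$ and $J$, the roles can be exchanged, so the two energies agree. Then equality holds in H\"older's inequality, and $f$ is a multiple of $(E_0-E_\phi)_+^k$. The two polytropes therefore have the same $E_0$. By (\ref{cutoff}) and Lemma \ref{odelemma}, they have the same $a$.
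\prfe

\noindent\textit{Proof of Theorem \ref{poly}: }We relax the mass constraint and consider
\[
\widetilde I=\inf\{\E(f,\phi)-\|f\|_1:\ f\in L^1_+,\ \|f\|_1\leq M,\ \|f\|_q\leq J,\ \phi\in D^1\}.
\]
Clearly $-M\leq\widetilde I\leq I^k_{M,J}-M$, and $\widetilde I<0$ by Theorem \ref{main} (i). Let $(f_j,\phi_j)$ be a minimizing sequence for $\widetilde I$. Then $\phi_j$ is bounded in $D^1$.

By Helly's theorem, a subsequence of $f_j^\star$ converges a.e.\ to $g^\star$, for some $g\in L^1_+$ with $\|g\|_1\leq M$ and $\|g\|_q\leq J$. Owing to the $L^q$ bound, the functions $\M_j(s)=\int_0^sf_j^\star$ converge to $\M(s)=\int_0^sg^\star$ uniformly on bounded intervals. By (\ref{layer}), (\ref{volume}) and dominated convergence,
\begin{align*}
\E(f_j,\phi_j)-\|f_j\|_1&\geq\frac12\|\nabla\phi_j\|_2^2-\int_0^1\M_j(V_{\phi_j}(\eta))\,d\eta\\
&=\frac12\|\nabla\phi_j\|_2^2-\int_0^1\M(V_{\phi_j}(\eta))\,d\eta+o(1).
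\end{align*}
As $\widetilde I<0$, it follows that $g\neq0$. Let $(f_0,\phi_0)$ be the monotone steady state associated with $g$, and $\J$ the corresponding reduced functional. The last line equals $\J(\phi_j)-\|g\|_1+o(1)$, and $\J(\phi_j)\geq\E(f_0,\phi_0)$. So $(f_0,\phi_0)$ attains $\widetilde I$.

In particular, $f_0$ minimizes the linear functional $\iint(E_{\phi_0}-1)f$ under the convex constraints $\|f\|_1\leq M$ and $\|f\|_q^q\leq J^q$. Both are strict at $f=0$. By the Kuhn-Tucker theorem there are multipliers $\alpha,\beta\geq0$, with
\[
\alpha(\|f_0\|_1-M)=\beta(\|f_0\|_q-J)=0,
\]
such that $f_0$ minimizes $\iint[(E_{\phi_0}-1+\alpha)f+\beta f^q]$ among non-negative functions. If $\beta=0$, then $f_0$ vanishes outside the null set $\{E_{\phi_0}=1-\alpha\}$, which is absurd. Hence $\beta>0$ and $\|f_0\|_q=J$, and pointwise minimization gives (\ref{polytropes}) with $E_0=1-\alpha$ and $c=q\beta$. By (\ref{cutoff}), $\alpha>0$, so $\|f_0\|_1=M$. Therefore
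\[
\E(f_0,\phi_0)=I^k_{M,J}=\widetilde I+M<M.
\]
By Proposition \ref{polyunique}, $(f_0,\phi_0)$ is the only polytrope with these norms.

Any minimizing sequence for $I^k_{M,J}$ is now minimizing for $\widetilde I$. By the argument above and by uniqueness, each of its subsequences has a further subsequence along which $f_j^\star\to f_0^\star$ a.e. The masses are equal, so this convergence holds in $L^1(0,\infty)$, and $d(f_j,f_0)\to0$. Theorem \ref{main} (iii) gives (\ref{convergence}). Finally, $T_{y_j}f_j\rightharpoonup f_0$ in $L^q$ and $\|f_j\|_q\leq J=\|f_0\|_q$, so the convergence in $L^q$ is strong.
\prfe

\end{document}
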